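# Discrete decompositions of a purely infinite von Neumann algebra by restriction of the continuous decomposition

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $M$ be a purely infinite von Neumann algebra with separable predual, $R$ the hyperfinite II$_1$ factor and $\Gamma$ a countable dense subgroup of $\mathbf R_+^*$. We show that $M\otimes R$ is the crossed product of a semifinite algebra by a trace-scaling action of $\Gamma$ exactly when the modular flow of $M$, modulo approximately inner automorphisms, extends continuously to the dual group of $\Gamma$. The action can then be taken to be the restriction to $\Gamma$ of Takesaki's continuous decomposition. This determines whether a McDuff type III$_1$ factor has a discrete decomposition, and over which groups: they are the countable dense groups containing Connes' invariant $Sd(M)$, and each occurs with a factor as core. An example shows that this description fails for general factors with an almost periodic weight.

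## Introduction.

By Takesaki's theorem [19], a purely infinite von Neumann algebra $M$ is the crossed product of a semifinite algebra $\widetilde M$ by a trace-scaling action $\theta$ of $\mathbf R_+^*$. Sometimes a countable subgroup $\Gamma$ of $\mathbf R_+^*$ can take the place of $\mathbf R_+^*$. Building on Connes' work [2], [3], Dykema [8] described such a discrete decomposition for every $M$ with an almost periodic weight. He determined when its core is a factor, and he showed that $\theta$ is induced up from it. The weight is a hypothesis in these results, and it dictates the group. One would like to know from $M$ itself whether a discrete decomposition exists, and over which groups.

For full factors much is known. Connes [3] showed that a full factor with an almost periodic weight has one with point spectrum $Sd(M)$, and he recovered $Sd(M)$ from the modular homomorphism $\mathbf R\to\operatorname{Out}(M)$. Marrakchi [16] showed that if this homomorphism is almost periodic and $M$ is full, then $M\otimes R$ has an almost periodic state, although $M$ need not have one. Without fullness, Houdayer and Marrakchi [13] proved that a type III$_1$ factor with an almost periodic weight has one whose centralizer is a factor. Their theorem again starts from a weight, and does not determine the groups that occur.

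Here we assume neither a weight nor fullness. Let $\delta_M$ be the modular homomorphism with values in $\operatorname{Aut}(M)/\overline{\operatorname{Inn}}(M)$. Call it *$\Gamma$-continuous* if $\delta_M(t_n)\to1$ whenever $\gamma^{it_n}\to1$ for all $\gamma\in\Gamma$. Our main result, Theorem 3.2, says that for every purely infinite $M$ and every countable dense $\Gamma$,

$$
M\otimes R\text{ has a discrete decomposition over }\Gamma
\iff \delta_M\text{ is }\Gamma\text{-continuous}
\iff M\otimes R\simeq\widetilde M\rtimes_\theta\Gamma .
$$

Thus, whereas in [8] the continuous decomposition is obtained from a discrete one by induction, a discrete decomposition can be obtained from the continuous one by restriction. For full $M$ the existence statement is Marrakchi's, and we claim no novelty in that case.

For a McDuff factor, that is, when $M\simeq M\otimes R$, the theorem describes $M$ itself. If such a factor is of type III$_1$ and has an almost periodic weight, then the groups of its discrete decompositions are precisely the countable dense groups containing $Sd(M)$. For each of them the core can be taken to be the II$_\infty$ factor $\widetilde M$. Connes' formula for $Sd(M)$ also extends to these factors (Theorem 4.2).

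The same list of groups is now known to be correct for both full and McDuff factors. It is natural to expect it for every type III$_1$ factor with an almost periodic weight, but this is false. Theorem 5.3 gives a factor with almost periodic states for which $Sd(M)$ is dense and yet there is no discrete decomposition over $Sd(M)$. We do not give a criterion for factors that are neither full nor McDuff.

The paper is arranged as follows. Notation and a known cohomology lemma are in §1. In §2 we identify $\widetilde M\rtimes_\theta\Gamma$ when $\delta_M$ is $\Gamma$-continuous, and in §3 we prove the converse. The consequences for $Sd(M)$ are drawn in §4, and §5 contains the example.

## §1. Preliminaries and notation.

Except for ultraproducts, von Neumann algebras have separable preduals. Weights are normal, faithful and semifinite. We write $\|x\|_\phi=\phi(x^*x)^{1/2}$.

**§1.1. Crossed products** (Takesaki [19], [20]). For a weight $\phi$ on $M$, let $\widetilde M=M\rtimes_{\sigma^\phi}\mathbf R$. It is generated by $M$ and unitaries $\lambda(t)$. The dual action fixes $M$ and satisfies $\theta_\mu(\lambda(t))=\mu^{-it}\lambda(t)$, and $\widetilde M$ has a trace with $\operatorname{Tr}\circ\theta_\mu=\mu^{-1}\operatorname{Tr}$. If $M$ is a type III$_1$ factor, then $\widetilde M$ is a II$_\infty$ factor.

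Let $T>0$ and let $\beta$ be an automorphism of $B$. The *induced flow* is the translation $F\mapsto F(\,\cdot-t)$ on the algebra of bounded measurable $F:\mathbf R\to B$ satisfying $\beta(F(s+T))=F(s)$. Its crossed product is isomorphic to $(B\rtimes_\beta\mathbf Z)\otimes B(L^2[0,T))$, by [20, Theorem X.4.12].

**§1.2. Almost periodic weights** (Connes [3], Dykema [8]). Let $\Gamma\subseteq\mathbf R_+^*$ be a countable subgroup and $G$ its compact dual. Define $\iota:\mathbf R\to G$ by $\langle\iota(t),\gamma\rangle=\gamma^{it}$. The range of $\iota$ is dense.

A weight $\phi$ is *$\Gamma$-almost periodic* if $\Delta_\phi$ is diagonalizable with eigenvalues in $\Gamma$. By [3, Proposition 1.1], this holds if and only if $\sigma^\phi=\alpha\circ\iota$ for a continuous action $\alpha$ of $G$. For a state it is enough that $M$ be generated by eigenoperators of $\sigma^\phi$ with eigenvalues in $\Gamma$. The invariant $Sd(M)$ is the intersection of the point spectra of $\Delta_\phi$ over all almost periodic weights $\phi$.

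A *discrete decomposition of $M$ over $\Gamma$* is an isomorphism $M\simeq N\rtimes_\beta\Gamma$, where the *core* $N$ has a trace with $\operatorname{Tr}\circ\beta_\gamma=\gamma^{-1}\operatorname{Tr}$. Denote the canonical unitaries by $v_\gamma$. The modular group of the dual weight of $\operatorname{Tr}$ fixes $N$ and sends $v_\gamma$ to $\gamma^{-it}v_\gamma$. This weight is therefore almost periodic, with point spectrum $\Gamma$ and centralizer $N$.

Conversely, a $\Gamma$-almost periodic weight on a purely infinite $M$ gives a discrete decomposition over $\Gamma$ with core $M\rtimes_\alpha G$ ([8, Definition 2.1 and Proposition 2.4]).

**§1.3. The modular homomorphism.** We regard the standard space $L^2(M)$ as an $M$-bimodule and let $\operatorname{Aut}(M)$ act on it by the canonical unitaries. Pointwise norm convergence on $L^2(M)$, or equivalently on $M_*$, makes $\operatorname{Aut}(M)$ a Polish group (Haagerup [10]). Hence

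$$O(M)=\operatorname{Aut}(M)/\overline{\operatorname{Inn}}(M)$$

is a Polish group, and the quotient map $\alpha\mapsto[\alpha]$ has a Borel section [15, Theorem 12.17]. We have $[\alpha_n]\to1$ if and only if $\operatorname{Ad}u_n\circ\alpha_n\to\mathrm{id}$ for some unitaries $u_n$. By Connes' cocycle theorem [2], $\delta_M(t)=[\sigma_t^\phi]$ does not depend on $\phi$.

A continuous homomorphism from a dense subgroup of $G$ into a Polish group extends continuously to $G$. So $\delta_M$ is $\Gamma$-continuous if and only if $\delta_M=\bar\delta\circ\iota$ for a continuous homomorphism $\bar\delta:G\to O(M)$. In particular, $\delta_M$ is $\Gamma$-continuous whenever $M$ has a $\Gamma$-almost periodic weight.

**§1.4. Cocycles on hyperfinite equivalence relations.** Let $\mathcal R$ be the orbit relation of a nonsingular action of a countable abelian group on $Y$. Off a null set, $\mathcal R$ is the increasing union of Borel equivalence relations $\mathcal R_n$ with finite classes [7], and we take $\mathcal R_0$ to be equality. Fix a Borel linear order on $Y$, and let $\pi_n(x)$ be the least point of the $\mathcal R_n$-class of $x$.

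The next lemma is known; see Sutherland [18] and Golodets–Sinelshchikov [9]. We include a proof of the form we need.

**Lemma 1.4.1.** *Let $H$ be a Polish group, $H_0$ a countable dense subgroup and $c:\mathcal R\to H$ a Borel map with $c(x,y)c(y,z)=c(x,z)$. Then there is a Borel map $b:Y\to H$ such that $b(x)c(x,y)b(y)^{-1}\in H_0$ for all $(x,y)\in\mathcal R$, off a null set.*

*Proof.* Fix a complete compatible metric $d$ on $H$ and an enumeration of $H_0$. We construct Borel maps $b_n$, starting with $b_0=1$, such that $c_n(x,y)=b_n(x)c(x,y)b_n(y)^{-1}$ lies in $H_0$ on $\mathcal R_n$. Given $b_n$ and a map $e:\pi_n(Y)\to H$, put

$$b_{n+1}(x)=c_n(x,p)\,e(p)\,c_n(p,x)\,b_n(x),\qquad p=\pi_n(x).$$

With $q=\pi_n(y)$, this gives

$$c_{n+1}(x,y)=c_n(x,p)\,e(p)c_n(p,q)e(q)^{-1}\,c_n(q,y).\tag{1}$$

In particular $c_{n+1}=c_n$ on $\mathcal R_n$.

If $p=\pi_{n+1}(p)$, take $e(p)=1$. Otherwise take $e(p)=h\,c_n(p,\pi_{n+1}(p))^{-1}$, where $h$ is the first element of $H_0$ for which $d(b_{n+1}(x),b_n(x))<2^{-n}$ on the finite $\mathcal R_n$-class of $p$. Such an $h$ exists because $H_0$ is dense. By (1), $c_{n+1}$ maps $\mathcal R_{n+1}$ into $H_0$.

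The $b_n$ converge to a Borel map $b$, and $b(x)c(x,y)b(y)^{-1}=c_n(x,y)$ on $\mathcal R_n$. $\square$

## §2. The restricted decomposition.

In this section $\Gamma$ is a countable dense subgroup of $\mathbf R_+^*$. Let $\tau$ be the flow on $L^\infty(G)$ given by $(\tau_tf)(g)=f(\iota(t)g)$. The character $e_\gamma=\langle\cdot,\gamma\rangle$ satisfies $\tau_t(e_\gamma)=\gamma^{it}e_\gamma$.

Choose $\gamma_0\in\Gamma$ with $\gamma_0>1$, and put

$$T=2\pi/\log\gamma_0,\qquad Y=\{g\in G\mid\langle g,\gamma_0\rangle=1\}.$$

The compact group $Y$ is dual to $\Gamma/\gamma_0^{\mathbf Z}$, so it is infinite. The annihilator of $\iota(T\mathbf Z)$ in $\Gamma$ is $\gamma_0^{\mathbf Z}$, so $\iota(T)$ generates a dense subgroup of $Y$. Hence $Sy=\iota(T)y$ is a free, ergodic, measure-preserving transformation of $Y$. Writing $S$ also for the automorphism $f\mapsto f\circ S$, we have $L^\infty(Y)\rtimes_S\mathbf Z\simeq R$.

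We first rewrite $\widetilde M\rtimes_\theta\Gamma$. Crossed products by diagonal flows of this kind were studied by Houdayer [12], and passing to a single modular automorphism $\sigma_T$ is a device of Connes [6].

**Lemma 2.1.** *Let $M$ be any von Neumann algebra, $\phi$ a weight on $M$ and $\sigma=\sigma^\phi$. Then*

$$
\widetilde M\rtimes_\theta\Gamma\;\simeq\;(M\otimes L^\infty(G))\rtimes_{\sigma\otimes\tau}\mathbf R
\;\simeq\;\big((M\otimes L^\infty(Y))\rtimes_{\sigma_T\otimes S}\mathbf Z\big)\otimes B(L^2[0,T)).
$$

*The first isomorphism is the identity on $M$ and on $\lambda(\mathbf R)$, and sends $v_\gamma$ to $e_\gamma$.*

*Proof.* Let $M\subseteq B(\mathcal H)$, and represent $\widetilde M$ on $L^2(\mathbf R,\mathcal H)$ by

$$(x\xi)(s)=\sigma_{-s}(x)\xi(s),\qquad(\lambda(t)\xi)(s)=\xi(s-t).$$

Then $\theta_\gamma=\operatorname{Ad}m_\gamma$, where $m_\gamma$ is multiplication by $\gamma^{-is}$. So $\widetilde M\rtimes_\theta\Gamma$ is generated by $\widetilde M\otimes1$ and the unitaries $m_\gamma\otimes\lambda_\gamma$ on $L^2(\mathbf R,\mathcal H)\otimes\ell^2(\Gamma)$. The Fourier transform turns $\lambda_\gamma$ into multiplication by $e_\gamma$ on $L^2(G)$. It therefore turns $m_\gamma\otimes\lambda_\gamma$ into the field $s\mapsto\gamma^{-is}e_\gamma=\tau_{-s}(e_\gamma)$. We now have exactly the standard generators of the middle crossed product.

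The map $(s,y)\mapsto\iota(-s)y$ is a bijection of $[0,T)\times Y$ onto $G$ carrying normalized product measure to Haar measure. To $f\in L^\infty(G,M)$ assign the function

$$F(s)(y)=\sigma_{-s}\big(f(\iota(-s)y)\big).$$

Then $(\sigma_T\otimes S)(F(s+T))=F(s)$, and $(\sigma_t\otimes\tau_t)f$ corresponds to $F(\,\cdot-t)$. Thus $\sigma\otimes\tau$ is the flow induced from $\sigma_T\otimes S$, and §1.1 gives the second isomorphism. $\square$

**Theorem 2.2.** *If $M$ is purely infinite and $\delta_M$ is $\Gamma$-continuous, then $\widetilde M\rtimes_\theta\Gamma\simeq M\otimes R$.*

*Proof.* Let $\bar\delta:G\to O(M)$ extend $\delta_M$, and choose a Borel map $y\mapsto\vartheta_y\in\operatorname{Aut}(M)$ on $Y$ with $[\vartheta_y]=\bar\delta(y)$. Since $S$ is free, the formula

$$c(y,S^ny)=\vartheta_y\,\sigma_{nT}\,\vartheta_{S^ny}^{-1}$$

defines a Borel cocycle on the orbit relation of $S$. Its class in $O(M)$ is

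$$\bar\delta(y)\,\delta_M(nT)\,\bar\delta(\iota(nT)y)^{-1}=1,$$

so $c$ takes values in $H=\overline{\operatorname{Inn}}(M)$.

Apply Lemma 1.4.1 with a countable dense subgroup $H_0\subseteq H$ consisting of inner automorphisms, and replace $\vartheta_y$ by $b(y)\vartheta_y$. Choosing a unitary for each element of $H_0$, we obtain a unitary $u\in L^\infty(Y,M)$ with

$$\vartheta_y\,\sigma_T\,\vartheta_{Sy}^{-1}=\operatorname{Ad}u(y)\qquad\text{almost everywhere.}$$

Define an automorphism $\Theta$ of $L^\infty(Y,M)$ by $(\Theta f)(y)=\vartheta_y(f(y))$. The last equation says that

$$\Theta\circ(\sigma_T\otimes S)\circ\Theta^{-1}=\operatorname{Ad}u\circ(\mathrm{id}\otimes S).$$

Outer conjugate automorphisms have isomorphic crossed products, so

$$(M\otimes L^\infty(Y))\rtimes_{\sigma_T\otimes S}\mathbf Z\simeq M\otimes(L^\infty(Y)\rtimes_S\mathbf Z)\simeq M\otimes R.$$

Lemma 2.1 finishes the proof, since $M\otimes B(L^2[0,T))\simeq M$. $\square$

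The decomposition just found absorbs all others over the same group. By Lemma 2.1, $P=\widetilde{\mathbf C}\rtimes_\theta\Gamma\simeq L^\infty(G)\rtimes_\tau\mathbf R$ is the hyperfinite II$_\infty$ factor. Let $\omega_\Gamma$ be the dual weight of $\operatorname{Tr}$ on $P$. The following proposition should be compared with [8, Corollary 3.4], and with the uniqueness theorem of Hartglass and Nelson [11] for the injective factor.

**Proposition 2.3.** *Let $\phi$ be a $\Gamma$-almost periodic weight on a factor $M$. There is an isomorphism $\widetilde M\rtimes_\theta\Gamma\to M\otimes P$ carrying the dual weight of $\operatorname{Tr}$ to $\phi\otimes\omega_\Gamma$. In particular, up to conjugacy, $\phi\otimes\omega_\Gamma$ does not depend on $\phi$.*

*Proof.* Write $\sigma=\sigma^\phi=\alpha\circ\iota$, and define $(\Theta f)(g)=\alpha_g(f(g))$ on $L^\infty(G,M)$. Then

$$\Theta(\sigma_t\otimes\tau_t)\Theta^{-1}=\mathrm{id}\otimes\tau_t,\qquad
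\Theta(\mathrm{id}\otimes\tau_{-t})\Theta^{-1}=\sigma_t\otimes\tau_{-t}.$$

By the first equation and Lemma 2.1, $\Theta$ extends to an isomorphism onto $M\otimes P$ fixing $\lambda(\mathbf R)$. The modular group of the dual weight fixes $\lambda(\mathbf R)$ and acts on $L^\infty(G,M)$ as $\mathrm{id}\otimes\tau_{-t}$. By the second equation, it is carried to the modular group of $\phi\otimes\omega_\Gamma$.

Since $M\otimes P$ is a factor, the two weights are proportional. The constant can be removed because each $\theta_\mu$ extends to an automorphism of $P$ scaling $\omega_\Gamma$ by $\mu^{-1}$. $\square$

## §3. The converse.

If $M\otimes R$ has a $\Gamma$-almost periodic weight, then $\delta_{M\otimes R}$ is $\Gamma$-continuous. To return to $M$ we must remove the tensor factor $R$. For a single automorphism of a II$_1$ factor, the next lemma is due to Connes [4]. The random averaging in the proof is of the kind used by Ioana and Vaes in the appendix to [14].

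**Lemma 3.1.** *Let $\alpha_n\in\operatorname{Aut}(M)$ preserve a faithful normal state $\phi$. If $[\alpha_n\otimes\mathrm{id}]\to1$ in $O(M\otimes R)$, then $[\alpha_n]\to1$ in $O(M)$.*

*Proof.* It suffices to prove convergence along an arbitrary free ultrafilter $\omega$, and all limits below are along $\omega$. Let $\xi_0=\phi^{1/2}$, and let $\hat1\in L^2(R)$ be the trace vector. There are unitaries $u_n\in M\otimes R$ such that

$$\|u_n(\alpha_n(\xi)\otimes\hat1)-(\xi\otimes\hat1)u_n\|\to0,\qquad\xi\in L^2(M).\tag{2}$$

For $\xi\in L^2(M)$ put $\xi^{(n)}=\operatorname{diag}(\xi,\alpha_n(\xi))\in M_2(L^2(M))$. Consider the bounded sequences $X_n\in M_2(M)$ with $\|[X_n,\xi^{(n)}]\|\to0$ for all $\xi$. They form a $*$-algebra. Since $\alpha_n(\xi_0)=\xi_0$, this algebra maps into the asymptotic centralizer of $\phi\otimes\operatorname{tr}_2$, which is a finite von Neumann algebra [3, §2]. Call the image $B$.

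If $a,b\in M$ satisfy $\|\xi-\xi_0a\|<\varepsilon$ and $\|\xi-b\xi_0\|<\varepsilon$, then for every $n$

$$\|[X,\xi^{(n)}]\|\le\|a\|\,\|X\xi_0^{(n)}\|+\|b\|\,\|\xi_0^{(n)}X\|+3\varepsilon\|X\|.$$

So membership in $B$ does not depend on the representing sequence, and the unit ball of $B$ is closed in the $2$-norm. Thus $B$ is a von Neumann subalgebra. We shall show that the matrix units $e_{11},e_{22}\in B$ are equivalent in $B$.

Let $z$ be a central projection of $B$. It is represented by $\operatorname{diag}(p_n,q_n)$, with projections $p_n,q_n\in M$. Put

$$a_n=(p_n\otimes1)\,u_n\,((1-q_n)\otimes1),\qquad c=\lim\|a_n\|_{\phi\otimes\operatorname{tr}}^2 .$$

We claim that $c=0$. Suppose instead that $c>0$.

The $a_n$ satisfy (2) in place of $u_n$. Choose an orthonormal basis $(b_i)$ of $L^2(R)$ inside $R$, and let $a_{n,i}=(\mathrm{id}\otimes\operatorname{tr})((1\otimes b_i^*)a_n)$. Parseval's identity gives

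$$\sum_ia_{n,i}^*a_{n,i}\le1,\qquad\sum_ia_{n,i}a_{n,i}^*\le1,\qquad
\sum_i\|a_{n,i}\alpha_n(\xi)-\xi a_{n,i}\|^2\to0 .$$

Choose $k_n$ so that $\sum_{i\le k_n}\|a_{n,i}\|_\phi^2\to c$. Let $x_n=\sum_{i\le k_n}\epsilon_ia_{n,i}$, where the $\epsilon_i$ are independent and uniformly distributed on the circle. Then $\mathbf E\,\phi(x_n^*x_n)\to c$, and

$$\mathbf E\,(x_n^*x_n)^2=\sum_{i,j}a_{n,i}^*a_{n,i}a_{n,j}^*a_{n,j}+\sum_{i\ne j}a_{n,i}^*a_{n,j}a_{n,j}^*a_{n,i}\le2 .$$

The self-adjoint matrix $X_n=\begin{pmatrix}0&x_n\\x_n^*&0\end{pmatrix}$ satisfies $\mathbf E\|[X_n,\xi^{(n)}]\|^2\to0$ for every $\xi$.

Let $f$ be truncation to the interval $[-c^{-1/2},c^{-1/2}]$. Since $f$ is odd, $f(X_n)=\begin{pmatrix}0&y_n\\y_n^*&0\end{pmatrix}$, where

$$y_n=p_ny_n(1-q_n),\qquad y_n^*y_n=\min(x_n^*x_n,1/c).$$

From $\min(t,1/c)\ge t-ct^2/4$ we get $\lim\mathbf E\,\phi(y_n^*y_n)\ge c/2$. Since $\phi(y_n^*y_n)\le1/c$, the probability that $\phi(y_n^*y_n)\ge c/4$ has a positive limit.

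Left and right multiplication by $X_n$ are commuting self-adjoint operators, and $f$ is $1$-Lipschitz. Hence $\|[f(X_n),\xi^{(n)}]\|\le\|[X_n,\xi^{(n)}]\|$. If $(\xi_j)$ is dense in the unit ball of $L^2(M)$, it follows that

$$D_n=\sum_j2^{-j}\|[f(X_n),\xi_j^{(n)}]\|^2$$

has expectation tending to $0$. By Markov's inequality we can choose the signs $\epsilon_i$, for $\omega$-almost every $n$, so that $\phi(y_n^*y_n)\ge c/4$ and $D_n\to0$. Then $(y_n)$ defines a nonzero element $y\in e_{11}Be_{22}$ with $zy=y$ and $yz=0$. This contradicts the centrality of $z$, so $c=0$.

Applying the claim to $1-z$ as well, we obtain

$$\|(p_n\otimes1)u_n-u_n(q_n\otimes1)\|_{\phi\otimes\operatorname{tr}}\to0 .$$

Together with (2) for $\xi_0$, this gives $\lim\phi(p_n)=\lim\phi(q_n)$. So $ze_{11}$ and $ze_{22}$ have the same trace for every central projection $z$, and therefore $e_{11}\sim e_{22}$ in $B$.

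The $(1,2)$ entry of a partial isometry implementing this equivalence is a unitary in the asymptotic centralizer of $\phi$. It is represented by unitaries $w_n\in M$, and $\|w_n\alpha_n(\xi)-\xi w_n\|\to0$ for all $\xi$. That is, $\operatorname{Ad}w_n\circ\alpha_n\to\mathrm{id}$. $\square$

**Theorem 3.2.** *Let $M$ be a purely infinite von Neumann algebra and $\Gamma$ a countable dense subgroup of $\mathbf R_+^*$. The following are equivalent:*

*(i) $\delta_M$ is $\Gamma$-continuous;*

*(ii) $M\otimes R\simeq\widetilde M\rtimes_\theta\Gamma$;*

*(iii) $M\otimes R$ has a discrete decomposition over $\Gamma$;*

*(iv) $M\otimes R$ has a $\Gamma$-almost periodic weight.*

*Proof.* Theorem 2.2 gives (i)$\Rightarrow$(ii), and §1.2 gives (ii)$\Rightarrow$(iii)$\Rightarrow$(iv).

Assume (iv), and suppose $\gamma^{it_n}\to1$ for all $\gamma\in\Gamma$. For a faithful normal state $\phi$ on $M$ we then have $[\sigma_{t_n}^\phi\otimes\mathrm{id}]=\delta_{M\otimes R}(t_n)\to1$. Lemma 3.1 gives $\delta_M(t_n)\to1$. $\square$

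**Corollary 3.3.** *Let $M$ be a McDuff factor of type III$_1$ and $\Gamma$ any countable subgroup of $\mathbf R_+^*$. Then $M$ has a discrete decomposition over $\Gamma$ if and only if $\Gamma$ is dense and $\delta_M$ is $\Gamma$-continuous. In that case $M\simeq\widetilde M\rtimes_\theta\Gamma$, and $M$ has an almost periodic weight with point spectrum exactly $\Gamma$ whose centralizer is the II$_\infty$ factor $\widetilde M$.*

*Proof.* Density is necessary because every modular operator of $M$ has spectrum $[0,\infty)$. The rest follows from Theorem 3.2 and §1.2. $\square$

The criterion passes to limits even when the almost periodic weights on the approximating algebras are unrelated to one another.

**Corollary 3.4.** *Let $\phi$ be a faithful normal state on a purely infinite $M$. Let $M_1\subseteq M_2\subseteq\cdots$ be unital $\sigma^\phi$-invariant von Neumann subalgebras generating $M$. If each $M_j$ has an almost periodic weight, then so does $M\otimes R$.*

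*Proof.* Choose a countable dense $\Gamma$ containing the point spectra of all these weights, and suppose $\gamma^{it_n}\to1$ for all $\gamma\in\Gamma$. Let $E_j$ be the $\phi$-preserving expectation onto $M_j$. For fixed $j$ there are unitaries $u_n\in M_j$ such that $\alpha_n=\operatorname{Ad}u_n\circ\sigma_{t_n}^\phi$ tends to the identity on $M_j$.

As $\alpha_n$ commutes with $E_j$, we have $\|\psi\circ\alpha_n-\psi\|\to0$ whenever $\psi=\psi\circ E_j\in M_*$. These spaces of functionals increase with $j$, and their union is norm dense in $M_*$. Hence $\delta_M(t_n)\to1$, and Theorem 3.2 applies. $\square$

## §4. The invariant $Sd$ of a McDuff factor.

Define

$$\Lambda(M)=\{\mu\in\mathbf R_+^*\mid\mu^{it_n}\to1\text{ whenever }\delta_M(t_n)\to1\}.$$

This is a subgroup of $\mathbf R_+^*$. For a full factor with an almost periodic weight it equals $Sd(M)$, by [3, Theorem 4.1].

**Lemma 4.1.** *Let $M$ be a type III factor with an almost periodic weight.*

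*(i) For a countable group $\Gamma$, the homomorphism $\delta_M$ is $\Gamma$-continuous if and only if $\Gamma\supseteq\Lambda(M)$.*

*(ii) $\Lambda(M)\subseteq Sd(M)$.*

*Proof.* Suppose $\delta_M$ is $\Gamma$-continuous and $\mu\notin\Gamma$. Some character of the group generated by $\Gamma$ and $\mu$ is trivial on $\Gamma$ but not at $\mu$. Approximating it by characters $\gamma\mapsto\gamma^{it_n}$ shows that $\mu\notin\Lambda(M)$. Hence $\Lambda(M)\subseteq\Gamma$.

Now let $\phi$ be any almost periodic weight, $\Gamma$ the group generated by its point spectrum, and $K$ the kernel of $\bar\delta:G\to O(M)$. The compact group $G/K$ embeds topologically in $O(M)$. So $\delta_M(t_n)\to1$ if and only if $\gamma^{it_n}\to1$ for all $\gamma\in K^\perp$. Thus $K^\perp\subseteq\Lambda(M)$ and $\delta_M$ is $K^\perp$-continuous. By the first paragraph $\Lambda(M)=K^\perp$, and (i) follows.

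For (ii), let $M\simeq N\rtimes_\beta\Gamma$ be the discrete decomposition associated to $\phi$. Let $\Gamma'$ be the kernel of the action of $\Gamma$ on the center $L^\infty(X)$ of $N$. In the matrix picture of [8, Remark 2.3], let $e\in N$ be the diagonal matrix unit at $1\in\Gamma$. The nonvanishing of $eN\beta_\gamma(e)$ means that $\gamma$ is an eigenvalue of $\Delta_\phi$. For $\gamma\in\Gamma'$ the projections $e$ and $\beta_\gamma(e)$ have the same central carrier, so $\Gamma'$ lies in the point spectrum. It remains to show that $\Lambda(M)\subseteq\Gamma'$, or equivalently that $\Gamma'^\perp\subseteq K$.

Identify $M$ with $N\rtimes_\beta\Gamma$. By §1.2, $\bar\delta(g)$ is the class of the dual automorphism $\hat\beta_g$, which fixes $N$ and multiplies $v_\gamma$ by $\overline{\langle g,\gamma\rangle}$. Since $M$ is a factor, the abelian group $\Gamma/\Gamma'$ acts ergodically and faithfully on $X$, hence freely. So for $g\in\Gamma'^\perp$, the formula $c(\gamma x,x)=\overline{\langle g,\gamma\rangle}$ defines a cocycle on the orbit relation.

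In the notation of §1.4, put $f_n(x)=c(x,\pi_n(x))$. Then $f_n\beta_\gamma(f_n^*)\to\overline{\langle g,\gamma\rangle}$ almost everywhere. Thus $\operatorname{Ad}f_n\to\hat\beta_g$ $*$-strongly on $N$ and on each $v_\gamma$. All these automorphisms preserve $\psi\circ E_N$, for any faithful normal state $\psi$ on $N$, so the convergence holds in $\operatorname{Aut}(M)$. Hence $g\in K$. $\square$

**Theorem 4.2.** *Let $M$ be a McDuff factor of type III with an almost periodic weight. Then $Sd(M)=\Lambda(M)$, and*

$$\delta_M(t_n)\to1\iff\gamma^{it_n}\to1\text{ for all }\gamma\in Sd(M).$$

*If $M$ is of type III$_1$, the following are equivalent for a countable subgroup $\Gamma$ of $\mathbf R_+^*$:*

*(i) $\Gamma$ is dense and contains $Sd(M)$;*

*(ii) $M$ has a discrete decomposition over $\Gamma$;*

*(iii) $M$ has a discrete decomposition over $\Gamma$ whose core is a factor;*

*(iv) $M\simeq\widetilde M\rtimes_\theta\Gamma$.*

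*Proof.* Let $\mu\notin\Lambda(M)$. The group $\Lambda(M)$ is countable. Adjoining two numbers whose logarithms are rationally independent modulo the rational span of $\log\Lambda(M)$ and $\log\mu$, we obtain a countable dense group $\Gamma\supseteq\Lambda(M)$ with $\mu\notin\Gamma$. By Lemma 4.1(i) and Theorem 2.2, $M$ has a $\Gamma$-almost periodic weight, so $\mu\notin Sd(M)$.

With Lemma 4.1(ii) this proves $Sd(M)=\Lambda(M)$. The displayed equivalence follows from the definition of $\Lambda(M)$ and Lemma 4.1(i). The remaining assertions follow from Lemma 4.1(i) and Corollary 3.3. $\square$

**Corollary 4.3.** *A McDuff factor of type III$_1$ has a discrete decomposition over every countable dense subgroup of $\mathbf R_+^*$ if and only if all its modular automorphisms are approximately inner.*

*Proof.* If $\delta_M$ is trivial, apply Corollary 3.3. If every dense group occurs, then $Sd(M)=\{1\}$, and $\delta_M$ is trivial by Theorem 4.2. $\square$

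## §5. A factor with no discrete decomposition over $Sd(M)$.

We now show that the equivalence of (i) and (ii) in Theorem 4.2 fails without the McDuff hypothesis. The mechanism is Connes' obstruction for an automorphism of outer period two [5]. Obstructions of this cohomological kind also underlie Marrakchi's full example [16]. The use of a free product to control central sequences follows Barnett [1].

Fix $a,b>0$ with $a/b$ irrational, and put $T=2\pi/b$ and $\eta=e^{iaT}$. Then $\eta$ is not a root of unity.

Let $F$ be a free group of rank two. Let $(Q_0,\phi_0)$ be the free product of $(L(F),\operatorname{tr})$ with Shlyakhtenko's free Araki–Woods factor [17] for the regular representation of $\mathbf R$, in its free quasi-free state. Write $\sigma^0$ for the modular group of $\phi_0$. We use the following standard facts.

- The modular operator of $\phi_0$ has spectrum $[0,\infty)$, and $\sigma^0$ fixes $L(F)$.
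- The $L(F)$-bimodule $L^2(Q_0)\ominus L^2(L(F))$ is a multiple of the coarse bimodule. Since centralizers of nontrivial elements of $F$ are cyclic, the conjugation representation of $F$ on $L^2(Q_0)\ominus\mathbf C$ is weakly contained in the regular representation.
- The semicircular element $X\in Q_0$ associated to $1_{[0,1]}$, suitably normalized, satisfies

$$\|\sigma_t^0(X)-X\|_{\phi_0}^2=2\min(|t|,1).\tag{3}$$

Let $F'$ be the free group on $r,r'$, and define $\deg:F'\to\mathbf Z$ by $\deg r=1$ and $\deg r'=0$. Let $H=\deg^{-1}(2\mathbf Z)$ and $H_0=\ker\deg$. On $Q_1=L(H)$ put

$$\rho(u_g)=i^{\deg g}\,u_{rgr^{-1}},\qquad w=u_{r^2}.$$

Then $\rho^2=\operatorname{Ad}w$ and $\rho(w)=-w$.

Let $Q=Q_0\otimes Q_1$. Let $M=(Q\rtimes\mathbf Z)\rtimes\mathbf Z$ be generated by $Q$ and unitaries $W,U$ with

$$\operatorname{Ad}W|_Q=\sigma_T^0\otimes\mathrm{id},\qquad\operatorname{Ad}U|_Q=\mathrm{id}\otimes\rho,\qquad UWU^*=\eta W.$$

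Let $\phi=(\phi_0\otimes\operatorname{tr})\circ E_Q$ and $\sigma=\sigma^\phi$. The flow $\sigma$ restricts to $\sigma^0$ on $Q_0$ and fixes $Q_1$, $W$ and $U$.

The unitary $y=w^*U^2$ commutes with $Q$, and

$$UyU^*=-y,\qquad yWy^*=\eta^2W.$$

Put $A=\{y\}''$ and $C=\{y,W\}''$. Both lie in the centralizer $M_\phi$, and $C$ is an irrational rotation factor. Let $E_A$ and $E_C$ be the $\phi$-preserving expectations onto them.

**Lemma 5.1.** *$M$ has a $\Gamma$-almost periodic state for $\Gamma=\langle e^a,e^b\rangle$ and also for $\Gamma=\langle e^{a+b/2},e^b\rangle$.*

*Proof.* Write $W=e^{iTh}$, with $h$ a bounded real Borel function of $W$. Let $\psi$ be the state proportional to $\phi(e^{-h}\,\cdot)$, so that $\sigma_t^\psi=\operatorname{Ad}e^{-ith}\circ\sigma_t$. The algebra $\{Q,W\}''$ is invariant under this flow, and $\sigma_T^\psi$ is the identity on it. So it is generated by eigenoperators with eigenvalues in $e^{b\mathbf Z}$.

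Moreover $\sigma_t^\psi(U)=e^{itk}U$, where $k=UhU^*-h\in\{W\}''$. Since $e^{iTk}=\eta$, the spectrum of $k$ is a finite subset of $a+b\mathbf Z$. Hence $U$ is a finite sum of eigenoperators with eigenvalues in $e^{a+b\mathbf Z}$. This proves the first assertion.

The unitary $W'=yW\in M_\phi$ implements the same automorphism of $Q$ as $W$ does, and it generates $M$ together with $Q$ and $U$. It satisfies $UW'U^*=-\eta W'=e^{i(a+b/2)T}W'$. The same argument with $W'$ proves the second assertion. $\square$

**Lemma 5.2.** *$M$ is a factor of type III$_1$. Suppose that $\operatorname{Ad}v_n\circ\sigma_{t_n}\to\mathrm{id}$ for unitaries $v_n\in M$ and real numbers $t_n$. Then $e^{ibt_n}\to1$ and $e^{2iat_n}\to1$. If all $t_n=0$, then $\|v_n-E_A(v_n)\|_\phi\to0$.*

*Proof.* The groups $F$ and $H_0$ lie in $M_\phi$, so they act unitarily on $L^2(M,\phi)$ by conjugation. This space is the orthogonal sum of the subspaces $L^2(Q_0)\,u_gU^kW^m$, for $g\in H$ and $k,m\in\mathbf Z$.

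The group $F$ acts only on the factor $L^2(Q_0)$. The group $H_0$ permutes the elements $u_gU^k$, for fixed $k$, exactly as it permutes the elements $gr^k\in F'$ by conjugation. The stabilizers are cyclic unless $gr^k=1$, in which case $k$ is even and $u_gU^k=y^{k/2}$.

So for each of these two commuting nonamenable groups, the representation on the complement of the fixed vectors is weakly contained in the regular representation. The common fixed vectors form $L^2(C)$. Consequently:

$(*)$ *A bounded sequence of vectors that is asymptotically invariant under $F$ and $H_0$ lies asymptotically in $L^2(C)$.*

In particular $M_\phi'\cap M\subseteq C'\cap C=\mathbf C$. So $M$ and $M_\phi$ are factors, and $S(M)=\operatorname{Sp}\Delta_\phi=[0,\infty)$ by [2, Corollaire 3.2.7]. Thus $M$ is of type III$_1$.

Applying the assumed convergence to the vectors $\phi^{1/2}$ and $x\phi^{1/2}$ gives

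$$\|[v_n,\phi^{1/2}]\|\to0,\qquad\|v_n\sigma_{t_n}(x)-xv_n\|_\phi\to0\quad(x\in M).\tag{4}$$

By $(*)$, the elements $c_n=E_C(v_n)$ satisfy $\|v_n-c_n\|_\phi\to0$. The bounded sequence $\sigma_{-t_n}(v_n-c_n)$ therefore tends strongly to $0$, so

$$\|(v_n-c_n)\sigma_{t_n}(X)\|_\phi=\|\sigma_{-t_n}(v_n-c_n)X\|_\phi\to0 .$$

Expand $c_n=\sum_mf_{n,m}W^m$ with $f_{n,m}\in A$. By (3) and (4),

$$2\sum_m\|f_{n,m}\|_\phi^2\min(|t_n+mT|,1)=\|c_n\sigma_{t_n}(X)-Xc_n\|_\phi^2\to0,$$

while $\sum_m\|f_{n,m}\|_\phi^2\to1$. Let $m_n$ minimize $|t_n+mT|$. For every other $m$ we have $|t_n+mT|\ge T/2$. It follows that

$$t_n+m_nT\to0,\qquad\|v_n-f_{n,m_n}W^{m_n}\|_\phi\to0 .$$

This gives $e^{ibt_n}\to1$, and also the last assertion of the lemma. Finally, (4) with $x=y$ gives $\eta^{2m_n}\to1$, whence

$$e^{2iat_n}=e^{2ia(t_n+m_nT)}\,\eta^{-2m_n}\to1.\qquad\square$$

**Theorem 5.3.** *The factor $M$ has a discrete decomposition over a countable group $\Gamma$ if and only if $\Gamma$ contains $e^b$ and at least one of $e^a$ and $e^{a+b/2}$. Moreover,*

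$$Sd(M)=\Lambda(M)=\langle e^{2a},e^b\rangle .$$

*Thus $Sd(M)$ is dense and $\delta_M$ is $Sd(M)$-continuous, but $M$ has no discrete decomposition over $Sd(M)$.*

*Proof.* The two groups of Lemma 5.1 intersect in $\langle e^{2a},e^b\rangle$. Lemmas 5.2, 4.1(ii) and 5.1 therefore give

$$\langle e^{2a},e^b\rangle\subseteq\Lambda(M)\subseteq Sd(M)\subseteq\langle e^{2a},e^b\rangle .$$

Lemma 5.1 also shows that the stated condition on $\Gamma$ is sufficient.

Suppose for contradiction that $\psi$ is a $\Gamma$-almost periodic weight and that $\Gamma$ contains neither $e^a$ nor $e^{a+b/2}$. Write $\sigma^\psi=\alpha\circ\iota$. We know that $e^{2a},e^b\in\Gamma$, and our assumption says that $e^{2a}\notin\Gamma^2e^{b\mathbf Z}$. So there is $g\in G$ with

$$g^2=1,\qquad\langle g,e^b\rangle=1,\qquad\langle g,e^{2a}\rangle=-1 .$$

We first compute the class of the involution $\alpha_g$. For scalars $\zeta_1,\zeta_2$ of modulus one, let $d(\zeta_1,\zeta_2)$ be the automorphism that fixes $Q$ and multiplies $W$ by $\zeta_1$ and $U$ by $\zeta_2$. Then

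$$\sigma_T=\operatorname{Ad}W\circ d(1,\eta),\qquad\operatorname{Ad}y^{2m}=d(\eta^{4m},1).$$

In particular, every $d(\zeta_1,1)$ is approximately inner.

Choose $t_n$ with $\iota(t_n)\to g$. Since $e^{ibt_n}\to1$, we may take $t_n=k_nT$ with $k_n\in\mathbf Z$. Then $\eta^{2k_n}\to-1$. Passing to a subsequence, and changing signs if necessary (recall $g=g^{-1}$), we may assume $\eta^{k_n}\to i$. Hence

$$[\alpha_g]=\lim\delta_M(k_nT)=[d(1,i)]=[\kappa],\qquad\text{where }\kappa=\operatorname{Ad}U\circ d(\eta^{-1},i).$$

The automorphism $\kappa$ preserves $\phi$, acts on $Q$ as $\mathrm{id}\otimes\rho$, fixes $W$ and sends $U$ to $iU$. Therefore

$$\kappa^2=\operatorname{Ad}w,\qquad\kappa(w)=-w,\qquad\kappa(y)=y .$$

Choose unitaries $v_n$ with $\kappa_n=\operatorname{Ad}v_n\circ\kappa\to\alpha_g$, and put $x_n=v_n\kappa(v_n)w$. Then $\operatorname{Ad}x_n=\kappa_n^2\to\mathrm{id}$, and

$$\kappa_n(x_n)=v_n\kappa(v_n)\,wv_nw^*\,(-w)\,v_n^*=-x_n .\tag{5}$$

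For bounded sequences write $p_n\approx q_n$ if $\|p_n-q_n\|_\phi\to0$. This relation is preserved by left multiplication by bounded sequences. It is preserved by right multiplication by a fixed element, and by bounded sequences that asymptotically commute with $\phi^{1/2}$.

By Lemma 5.2, $x_n\approx E_A(x_n)$. Since $\kappa$ fixes $A$, we get $\kappa(x_n)\approx x_n$. By (4), for each fixed $j$,

$$\kappa_j(x_n)\approx v_jx_nv_j^*\approx x_n .$$

So there is a sequence $j(n)\to\infty$, growing slowly, with $\kappa_{j(n)}(x_n)\approx x_n$.

Put $z_n=v_nv_{j(n)}^*$. Then $\operatorname{Ad}z_n=\kappa_n\kappa_{j(n)}^{-1}\to\mathrm{id}$, so $z_n\approx E_A(z_n)$ by Lemma 5.2. Since $A$ is abelian and lies in $M_\phi$, we have $z_nx_n\approx x_nz_n$. Now (5) gives

$$-x_n=z_n\,\kappa_{j(n)}(x_n)\,z_n^*\approx z_nx_nz_n^*\approx x_n,$$

which is impossible for unitaries. $\square$

**Remark 5.4.** By Theorem 3.2, $M\otimes R$ does have a discrete decomposition over $\langle e^{2a},e^b\rangle$, with a factor as core. So tensoring with $R$ can produce new groups even when almost periodic states already exist. For a full factor, the failure found in [16] requires an integral quadratic relation in the spectrum. No such relation is needed here, since $a/b$ may be transcendental.
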